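\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\son}{\mathfrak{so}_{2n+1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\am}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp rate of convergence to the limit shape for tensor powers of the spinor representation of $\son$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the random generalized Young diagram that labels an irreducible component of the $N$-th tensor power of the spinor representation of $\son$. Nazarov, Nikitin and Postnova proved that it converges uniformly to a limit shape when $N/n$ has a finite limit. We find the uniform distance to this shape up to a bounded number of boxes. It equals $\frac{2}{\pi n}\left(\log m-\frac34\log\log m+O(1)\right)$, where $m=\min(2n,N)$, and the random error has exponential tails uniformly in $n$ and $N$. No relation between the rank and the power is assumed. For $N=2n$ we show that the error has no limit law.
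\end{abstract}

\section*{Introduction}

The study of limit shapes of random Young diagrams began with the work of Vershik and Kerov \cite{VK} and of Logan and Shepp \cite{LS}. A related family of measures comes from tensor powers. Let $V^{\omega_n}$ be the spinor representation of $\son$, and let $M^N_\lambda$ be the multiplicity of $V^\lambda$ in $(V^{\omega_n})^{\otimes N}$. Then
\[
\mu_{n,N}(\lambda)=2^{-nN}M_\lambda^N\dim V^\lambda
\]
is a probability measure on generalized Young diagrams. Let $f_n(x)$, $x\ge0$, be the boundary of the rotated and scaled diagram, and put
\begin{equation}\label{shape}
f(x)=1+\int_0^x(1-4\rho(t))\,dt,\qquad
\rho(x)=\frac{\mathbf 1_{|x|<c/2}}{2\pi}\Re\arccos\frac{c-4}{\sqrt{c^2-4x^2}} .
\end{equation}
The main theorem of Nazarov, Nikitin and Postnova \cite{NNP} states that $\|f_n-f\|_\infty\to0$ in probability as $n\to\infty$ and $2+N/n\to c<\infty$. It was extended to other skew Howe dual pairs in \cite{NPS}, and bulk local statistics in the symplectic case were found in \cite{NS}. For the closely related Krawtchouk ensemble, Johansson \cite{Joh} proved that the counting function has Gaussian fluctuations with logarithmic variance. Guionnet and Huang \cite{GH} proved rigidity for a class of discrete $\beta$-ensembles, up to an arbitrarily small power of the number of particles.

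The analogous question for random matrices belongs to the conjectures of Fyodorov, Hiary and Keating \cite{FHK}. For circular ensembles, tightness of the centered maximum was proved in \cite{CMN} and its limit law was found in \cite{PZ,LNPZ}. These works use the independence of the Verblunsky coefficients. For counting functions of ensembles on the line, the results known to us give only the leading order of the maximum, see \cite{CFLW,LY}.

In this paper we determine $\|f_n-f\|_\infty$ up to the size of a box, for all ranks and powers. From now on $f$ is the function \eqref{shape} with the exact value $c=2+N/n$, and
\[
m=\min(2n,N),\qquad \am_m=\log m-\tfrac34\log\log m .
\]

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $n\ge1$, $N\ge2$ and $u\ge0$
\begin{equation}\label{mainbound}
\PP\left(\left|\frac{\pi n}{2}\,\|f_n-f\|_\infty-\am_m\right|>u\right)\le Ce^{-u/C}.
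\end{equation}
The same holds with $\|f_n-f\|_\infty$ replaced by $\sup_{x\ge0}(f_n-f)$ or by $\sup_{x\ge0}(f-f_n)$. In particular, $\E\|f_n-f\|_\infty=\frac{2}{\pi n}(\am_m+O(1))$.
\end{theorem}

Since $f$ depends continuously on $c$, this contains the limit shape theorem of \cite{NNP}. It also covers the phase transition at $c=4$ and the regimes $N/n\to0$ and $N/n\to\infty$. In this generality tightness cannot be strengthened to convergence.

\begin{theorem}\label{nolimit}
For $N=2n$ the random variables $\frac{\pi n}{2}\|f_n-f\|_\infty-\am_{2n}$ do not converge in distribution.
\end{theorem}

The proof of Theorem \ref{main} has two main steps. First we show that exponential moments of the smoothed counting function are Gaussian up to a bounded factor, down to the distance between particles. As in the work of Breuer and Duits \cite{BD}, we compare a Jacobi matrix with the free one. The comparison uses the Wiener--Hopf factorization familiar from the strong Szeg\H{o} theorem \cite{Wid}. Indexing the field by a hyperbolic half-plane follows Lambert and Paquette \cite{LP}. Then we show that a bounded factor is already enough to locate the maximum up to $O(1)$. Here we use Bramson's barrier method \cite{Bra}. Band-limited smoothing was used for a similar purpose in \cite{ABR}.

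The paper is organized as follows. In Section \ref{s1} we pass from diagrams to a determinantal process. In Section \ref{s2} we estimate its Weyl functions and its mean. Section \ref{s3} treats exponential moments, and Section \ref{s4} the maximum of an almost Gaussian field. Both theorems are proved in Section \ref{s5}. Open questions are discussed in the Conclusion.

\section{Notations and probability measure}\label{s1}

The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ refer to constants that do not depend on $n$ and $N$. The form $\langle\cdot,\cdot\rangle$ is bilinear. Put
\[
M=N+2n-1,\qquad r=\sqrt{2nN},\qquad q=m/r\le1,\qquad D=q^{-1}-q=|N-2n|/r .
\]
Let $\Lambda=\{-\frac M2,-\frac M2+1,\dots,\frac M2\}$ and $\Lambda_+=\Lambda\cap(0,\infty)$. A highest weight with orthogonal coordinates $\lambda_i$ gives particles $t_i=\lambda_i+n-i+\frac12\in\Lambda_+$. By \cite[Section 1]{NNP}, where $a_i=2t_i$,
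\begin{equation}\label{measure}
\mu_{n,N}(\lambda)\propto\prod_{i<j}(t_i^2-t_j^2)^2\prod_i t_i^2\binom{M}{M/2+t_i}.
\end{equation}
The function $f_n$ is continuous with $f_n(0)=1$. Its slope is $-1$ on the intervals $|nx-t_i|<\frac12$ and $+1$ elsewhere.

Let $X$ be multiplication by $2t/r$ in $\ell^2(\Lambda)$. Let $\chi_0,\dots,\chi_M$ be the orthonormal Krawtchouk functions for the weight $\binom M{M/2+t}$, so that $\chi_j$ has the parity of $j$. In this basis $X$ is tridiagonal, with zero diagonal and $X_{j-1,j}=r^{-1}\sqrt{j(M+1-j)}$. Let $P_j$ be the characteristic polynomial of its upper left $j\times j$ corner, and $G_j=P_{j-1}/P_j$. The polynomials $K_j(t)=r^jP_j(2t/r)/j!$ are the Taylor coefficients of $(1+u)^{M/2+t}(1-u)^{M/2-t}$. Hence
\begin{equation}\label{kraw}
\begin{gathered}
(j+1)K_{j+1}=2tK_j-(M+1-j)K_{j-1},\\
(K_j-K_{j-1})(t+\tfrac12)=(K_j+K_{j-1})(t-\tfrac12).
\end{gathered}
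\end{equation}
Deleting the entries $X_{2n-1,2n}=X_{2n,2n-1}=1$ splits $X$ into blocks $X_1$ and $X_2$ of sizes $2n$ and $N$. By the symmetry $j\mapsto M+1-j$,
\[
\langle\chi_{2n-1},(w-X_1)^{-1}\chi_{2n-1}\rangle=G_{2n}(w),\qquad
\langle\chi_{2n},(w-X_2)^{-1}\chi_{2n}\rangle=G_N(w).
\]

Identify the odd functions on $\Lambda$ with $\ell^2(\Lambda_+)$. By \eqref{measure} the particles form a determinantal process. Its kernel is the projection $Q_1$ onto the span of $\chi_1,\chi_3,\dots,\chi_{2n-1}$. The holes in $\Lambda_+$ have the kernel $Q_2=1-Q_1$. On odd functions the operator $Y=X^2-2$ has the form
\[
Y=Y_1\oplus Y_2+e_1e_2^T+e_2e_1^T,\qquad e_1=\chi_{2n-1},\quad e_2=X_2\chi_{2n},
\]
where $Y_1=X_1^2-2+e_1e_1^T$, $Y_2=X_2^2-2$ and $\|e_i\|\le2$. For $z=w^2-2$ the Weyl functions $g_i(z)=\langle e_i,(z-Y_i)^{-1}e_i\rangle$ are
\begin{equation}\label{g12}
g_1(z)=\frac{G_{2n}(w)}{w-G_{2n}(w)},\qquad g_2(z)=wG_N(w)-1 .
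\end{equation}

We work with the particles if $2n\le N$ and with the holes otherwise. Accordingly, we rename the indices $(1,2)$ as $(-,+)$ in the first case and as $(+,-)$ in the second. Put $Q=Q_-$ and $Q^\perp=Q_+$. Let $s_i$ be the images of the $\lfloor m/2\rfloor$ chosen points under $t\mapsto4t^2/r^2-2$. Up to a perturbation of rank one, $Y_-$ has the eigenvalues $x^2-2$, where $x$ runs over the positive zeros of $P_m$. With $u_\pm(z)=(z-Y_\pm)^{-1}e_\pm$, the resolvent identity gives
\begin{equation}\label{res}
\begin{gathered}
(z-Y)u_\pm=e_\pm-g_\pm e_\mp,\qquad (z-Y)^{-1}e_\pm=\frac{u_\pm+g_\pm u_\mp}{1-g_+g_-},\\
(z-Y)^{-1}Q=(z-Y_-)^{-1}Q+\frac{(u_++g_+u_-)u_-^T}{1-g_+g_-}.
\end{gathered}
\end{equation}

For $z\notin[-2,2]$ let $\zeta=\zeta(z)$ be the root of $\zeta+\zeta^{-1}=z$ in the unit disc. It is the Stieltjes transform of the semicircle law. We write $y=\Im z$, $\zeta_k=\zeta(z_k)$ and $\omega=\zeta(w)$, so that $\zeta=\omega^2$ for $z=w^2-2$. We use the elementary relations
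\begin{equation}\label{jouk}
\begin{gathered}
U(z)^2:=\frac{|\zeta|^2}{1-|\zeta|^2}=\frac{|\Im\zeta|}{|y|},\qquad
|\Im\zeta|\le|1-\zeta^2|\asymp\min(1,|z^2-4|^{1/2}),\\
|\Im\zeta|\asymp|\zeta|\,|1-\zeta^2|\quad\text{if }\dist(\Re z,[-2,2])\le4|y| .
\end{gathered}
\end{equation}

Let $\bar\nu$ be the measure on $[-2,2]$ with density $\frac r{2\pi}\arctan(\sqrt{4-x^2}/D)$. Its Stieltjes transform is $\frac r2\log\frac{1+q\omega}{1-q\omega}$ and its mass is $m$. Let $\nu$ be the image of $\bar\nu|_{[0,2]}$ under $x\mapsto x^2-2$, and put
\[
h(x)=\#\{i:s_i>x\}-\nu((x,\infty)).
\]
For $x=2t/r$ we have $(N+2n)^2-4t^2=(N-2n)^2+r^2(4-x^2)$. So the density of $\bar\nu$ in the variable $t$ is $2\rho(t/n)$ if $2n\le N$, and $1-2\rho(t/n)$ otherwise, for $|t|<cn/2$. Therefore
\begin{equation}\label{ftoh}
\tfrac n2\,(f_n-f)(t/n)=\pm h(4t^2/r^2-2)+O(1),\qquad t\ge0,
\end{equation}
with the plus sign for particles and the minus sign for holes. It is thus enough to prove Theorem \ref{main} for $\pi h$. Since $|h|\le m$, we may assume that $m$ is large. The Poisson extension of $h$ to the upper half-plane is
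\[
S(z)=\frac1\pi\sum_i\arg(z-s_i)-\frac1\pi\int\arg(z-s)\,d\nu(s),\qquad \arg\in(0,\pi).
\]

\section{Weyl functions and the mean}\label{s2}

We start from a quadratic relation for $G_j$, which plays the role of the discrete loop equation of \cite{BGG}. Recall that a Stieltjes transform $g$ of a positive measure satisfies $|g^{(k)}|\le k!\,|\Im g|/y^k$ for $k\ge1$, and that $y|\Im g|$ increases with $y$. By Harnack's inequality, $|\Im g|$ changes by a bounded factor on discs of radius $y/2$.

\begin{lemma}\label{l1}
Let $v=\Im w\ge2/r$ and $\delta(w)=\frac1{rv}\left(1+\frac D{|\Im\omega|}\right)$. Then
\[
|G_j(w)-\omega|\lesssim\delta(w)|\Im\omega|,\qquad j\in\{2n,N\}.
\]
If $\delta(w)$ is smaller than a suitable absolute constant, then
\begin{equation}\label{zeros}
\sum_{P_m(x)=0}\arg(w-x)=\int\arg(w-x)\,d\bar\nu(x)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $G_j(w\pm1/r)=a\pm b$. Apply the second identity of \eqref{kraw} with the indices $j$ and $j+1$, and eliminate $K_{j+1}$ by the first one. Since $K_{j-1}/K_j=jG_j/r$, we get
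\begin{equation}\label{ric}
\begin{gathered}
\frac{P_j(w+1/r)}{P_j(w-1/r)}=\frac{1+(j/r)(a-b)}{1-(j/r)(a+b)},\\
(a-\omega)(a-\omega^{-1})=b^2-\frac{M+1-2j}{r}\,b .
\end{gathered}
\end{equation}
Put $\varrho=|\Im\omega|$. The spectral representation of $G_j$ gives $|b|\le|\Im a|/(rv)$. Also $|a-\omega^{-1}|\ge|\Im a|$, because $\Im a<0<\Im\omega^{-1}$. Hence
\[
|a-\omega|\le\frac{|\Im a|}{(rv)^2}+\frac D{rv}\le\frac{\varrho+|a-\omega|}{(rv)^2}+\frac D{rv},
\]
so $|a-\omega|\lesssim\delta\varrho$. As $|G_j(w)-a|\lesssim|\Im a|/(rv)$, the first claim follows.

Now let $j=m$ and let $\delta$ be small. Put $p=a-\omega$, $\kappa=|1-\omega^2|\ge\varrho$ and $\beta=|b|/\kappa$. Then $|p|+|b|\lesssim\delta\varrho$ and $\beta\lesssim\varrho/(rv\kappa)$. Equation \eqref{ric} reads
\[
p(\omega^{-1}-\omega)=Db+p^2-b^2,
\]
so $|p|+|b|\lesssim(D+\kappa)\beta$. From $1-q^2\omega^2=qD+q^2(1-\omega^2)$ and $\Re(1-\omega^2)>0$ we obtain $|1\pm q\omega|\gtrsim|1-q^2\omega^2|\gtrsim q(D+\kappa)$. Taylor's formula and $qD=1-q^2$ now give
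\begin{align*}
\log\frac{1+q(a-b)}{1-q(a+b)}-\log\frac{1+q\omega}{1-q\omega}
&=\frac{2q(p+q\omega b)}{1-q^2\omega^2}+O(\beta^2)\\
&=\frac{2\omega b}{1-\omega^2}+O\Big(\frac{\beta\delta\varrho}\kappa\Big).
\end{align*}
By the first claim and Cauchy's estimate, $rb=\omega'(w)+O(\delta\varrho/v)$. Therefore the function
\[
\Phi(w)=\frac r2\int_{-1/r}^{1/r}\log P_m(w+x)\,dx-\int\log(w-x)\,d\bar\nu(x),
\]
which vanishes at infinity, satisfies
\[
\Phi'(w)=-\frac12\frac d{dw}\log(1-\omega^2)+O\Big(\frac1{rv^2}\Big(1+\frac D\kappa\Big)\Big).
\]
Along the upward vertical ray from $w$, the quantity $\delta$ decreases and $|w^2-4|$ increases. So the error integrates to $O(\delta(w))$, and $\Im\Phi(w)=O(1)$. Finally, $\Im\log P_m(w+x)$ is monotone in $x$, and by \eqref{ric} it changes by at most $2\pi$ on $[-1/r,1/r]$. This proves \eqref{zeros}.
\end{proof}

For $|x|<2$ define the local scale
\[
\ell(x)=\frac{C_0}r\sqrt{2+x}\,\Big(1+\frac D{\sqrt{2-x}}\Big),
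\]
where the absolute constant $C_0$ is fixed in Lemma \ref{l2}. The formula for $\bar\nu$ and the relation $q(1+D)\asymp1$ give
\begin{equation}\label{ell}
\frac{d\nu}{dx}\lesssim\frac1{\ell(x)},\qquad \ell(x)\gtrsim\frac{\sqrt{2+x}}m,\qquad \ell\asymp\frac1m\ \text{ on }[-1,1].
\end{equation}
Call $x$ \emph{regular} if $\ell(x)\le2-|x|$. For regular $x$ consider the cones
\begin{align*}
V(x)&=\{z: y\ge\ell(x),\ |\Re z-x|\le y\},\\
V^*(x)&=\{z:4|y|\ge\ell(x)+|\Re z-x|\}.
\end{align*}
The second one has an upper and a lower half. A point of $V(x)$ is at distance at least $y/3$ from the complement of $V^*(x)$. On $V^*(x)$ we have $|z\pm2|\asymp2\pm x+|y|$, and the last relation of \eqref{jouk} holds. Put $\varepsilon(z)=\sqrt{\ell(x)/|y|}$ for $|y|\le1$ and $\varepsilon(z)=1$ for $|y|>1$.

\begin{lemma}\label{l2}
If $C_0$ is large enough, then for regular $x$ and $z\in V^*(x)$
\begin{equation}\label{local}
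\begin{gathered}
|g_\pm-\zeta|\lesssim\varepsilon|\Im\zeta|,\qquad
\Big|\frac1{1-g_+g_-}-\frac1{1-\zeta^2}\Big|\lesssim\frac\varepsilon{|1-\zeta^2|},\\
\|u_\pm\|\lesssim U,\qquad\|(z-Y)^{-1}e_\pm\|\lesssim\frac U{|1-\zeta^2|}.
\end{gathered}
\end{equation}
Moreover, $\E S(z)=O(1)$ for $z\in V(x)$ with $y\le1$.
\end{lemma}

\begin{proof}
For $|y|>1$ we have $U\asymp|\Im\zeta|\asymp1/|y|$. In this case \eqref{local} follows from the trivial resolvent bound and the identity $(1-g_+g_-)^{-1}=1+g_-\langle e_+,(z-Y)^{-1}e_+\rangle$.

By symmetry it remains to consider $0<y\le1$. Let $w=\sqrt{z+2}$ lie in the first quadrant. Then $\arg w$ is bounded away from $\pi/2$, so $|w|\asymp\Re w\asymp\Re\omega\asymp|z+2|^{1/2}$. From $y=2\Re w\,\Im w$, $\Im\zeta=2\Re\omega\,\Im\omega$ and \eqref{jouk} we get $\Im w\asymp y|z+2|^{-1/2}$ and $|\Im\omega|\asymp|z-2|^{1/2}$. Since $2+x\ge\ell(x)$, it follows that
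\[
\delta(w)\lesssim\frac{\ell(x)}{C_0\,y}\Big(1+\frac y{2+x}\Big)^{1/2}\lesssim\frac{\varepsilon(z)}{C_0},
\]
with constants independent of $C_0$. By \eqref{g12},
\[
g_1-\zeta=\frac{w\omega\,(G_{2n}-\omega)}{w-G_{2n}},\qquad g_2-\zeta=w(G_N-\omega).
\]
For large $C_0$ we have $|w-G_{2n}|\ge\frac12$, and Lemma \ref{l1} gives $|g_\pm-\zeta|\lesssim C_0^{-1}\varepsilon|\Im\zeta|$. We fix $C_0$ so large that $|g_+g_--\zeta^2|\le\frac12|1-\zeta^2|$ and \eqref{zeros} applies. The other bounds follow from $\|u_\pm\|^2=|\Im g_\pm|/y$ and \eqref{res}.

For the mean, note that $\E\sum_i\log(z-s_i)-\tr\log(z-Y_-)$ vanishes at infinity. By \eqref{res} its derivative is $-g_+g_-'/(1-g_+g_-)$. On the vertical ray above a point of $V(x)$, this derivative is $O(y^{-3})$ for $y\ge\frac12$. For $y\le\frac12$ it equals $\frac12\frac d{dz}\log(1-\zeta^2)+O(\varepsilon/y)$, by \eqref{local} and Cauchy's estimate. Its integral therefore has bounded imaginary part. By interlacing and $\arg(w^2-x^2)=\arg(w-x)+\arg(w+x)$,
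\[
\Im\tr\log(z-Y_-)=\sum_{P_m(x)=0}\arg(w-x)+O(1).
\]
In the same way $\int\arg(z-s)\,d\nu(s)=\int\arg(w-x)\,d\bar\nu(x)$, and \eqref{zeros} completes the proof.
\end{proof}

\section{Exponential moments of the counting function}\label{s3}

Put $\Gamma(z,z_1)=\log\left|\frac{1-\zeta\zeta_1}{1-\zeta\bar\zeta_1}\right|$. In the next lemma $\|\xi\|$ denotes total variation. The error does not depend on the number of scales in the support of $\xi$, which is essential in Section \ref{s4}.

\begin{lemma}\label{l3}
Let $x,x'$ be regular. Let $\xi$ be a complex measure with compact support in $V(x)\cup V(x')$, such that $\|\xi\|\le R$ and $\|\Im\xi\|\le\frac14$. Put $\phi(s)=\int\arg(z_0-s)\,d\xi(z_0)$. Then
\[
\E\, e^{\sum_i\phi(s_i)}=\exp\Big(\E\sum_i\phi(s_i)+\frac14\iint\Gamma\,d\xi\,d\xi+O(1)\Big),
\]
where the constant depends only on $R$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to a matrix element.}
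Let $T_\vartheta=Qe^{\vartheta\phi(Y)}Q$, $0\le\vartheta\le1$, act in $\Ran Q$. Then $\E e^{\vartheta\sum\phi(s_i)}=\det T_\vartheta$. On the real line $|\phi|\le\pi R$ and $|\Im\phi|\le\pi/4$. So the Hermitian part of $T_\vartheta$ is bounded below, and $\|T_\vartheta^{-1}\|\lesssim1$. We have
\begin{equation}\label{deriv}
\frac d{d\vartheta}\log\det T_\vartheta=\tr Q\phi(Y)+\tr\big(T_\vartheta^{-1}Qe^{\vartheta\phi(Y)}Q^\perp\phi(Y)Q\big).
\end{equation}
Write $T=T_1$. By \eqref{res},
\[
\mathcal M(z):=\tr\big(T^{-1}Qe^{\phi(Y)}Q^\perp(z-Y)^{-1}Q\big)=\frac{\langle u_-(z),\mathbf v\rangle}{1-g_+g_-},
\]
where $\mathbf v=T^{-1}Qe^{\phi(Y)}u_+(z)$. The function
\[
\psi(\eta)=\int\Big(\frac1{2i}\log\frac{1-\zeta_0\eta}{1-\bar\zeta_0\eta}-\frac12\arg\zeta_0\Big)d\xi(z_0),\qquad\arg\zeta_0\in(-\pi,0),
\]
is analytic near the closed unit disc, and $\phi(\eta+\eta^{-1})=\psi(\eta)+\psi(\eta^{-1})$ for $|\eta|=1$. We will show that
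\begin{equation}\label{claim}
\int\Big|\mathcal M(z)+\frac d{dz}\psi(\zeta)\Big|\,|dz|\lesssim1
\end{equation}
along the vertical ray that leads away from the real axis from any point of $\operatorname{supp}\xi$ or of its mirror image.

This proves the lemma. Indeed, $Q^\perp\log(z_0-Y)Q=-\int_{z_0}^\infty Q^\perp(z-Y)^{-1}Q\,dz$, and $2i\arg(z_0-s)=\log(z_0-s)-\log(\bar z_0-s)$. So \eqref{claim}, applied to $\vartheta\xi$, shows that the last term of \eqref{deriv} equals
\[
\vartheta\int\frac{\psi(\bar\zeta_0)-\psi(\zeta_0)}{2i}\,d\xi(z_0)+O(1)=\frac\vartheta2\iint\Gamma\,d\xi\,d\xi+O(1),
\]
and we integrate over $\vartheta$. For $|y|>1$ both terms in \eqref{claim} are $O(y^{-2})$. We therefore fix a point $z$ of the ray with $|y|\le1$.

\emph{Step 2. An approximation of $\mathbf v$.}
Let $\cS$ be the complement of $V^*(x)\cup V^*(x')$. It is a neighbourhood of the real line. The formula $\phi(z_1)=\frac1{2i}\int\log\frac{z_0-z_1}{\bar z_0-z_1}\,d\xi(z_0)$ continues $\phi$ to a bounded analytic function on $\bar\cS$. Put
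\[
A_+=\frac{\zeta\,e^{\psi(\zeta)-\psi(\zeta_1)}}{\zeta_1-\zeta},\qquad
A_-=\frac{\zeta\,e^{\psi(\zeta)+\psi(\zeta_1)}}{1-\zeta\zeta_1},
\]
\[
F(z_1)=\frac{A_+(e_+-\zeta_1e_-)+A_-e^{-\phi(z_1)}(e_--\zeta_1e_+)}{\zeta_1^{-1}-\zeta_1}.
\]
Near $|\zeta_1|=1$, the substitution $\zeta_1\mapsto\zeta_1^{-1}$ takes each term of the numerator to minus the other one. Hence $F$ has no jump on $(-2,2)$ and no singularity at $\pm2$. Thus $F$ is analytic in $\cS$, and it is $O(1/|z_1|)$ at infinity.

All integrals below are taken over the positively oriented boundary of $\cS$. Put $\mathbf a=\frac1{2\pi i}\oint(z_1-Y)^{-1}F\,dz_1$. By Cauchy's formula, $e^{\phi(Y)}\mathbf a$ is the same integral with $F$ replaced by $e^{\phi}F$. Let $U_1$ and $\varepsilon_1$ be the values of $U$ and $\varepsilon$ at $z_1$, where $\varepsilon_1$ refers to a cone on whose boundary $z_1$ lies. By \eqref{res} and \eqref{local},
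\[
(z_1-Y)^{-1}(e_\pm-\zeta_1e_\mp)=u_\pm(z_1)+O(\varepsilon_1U_1).
\]
With the notation
\[
d\varpi=\frac{dz_1}{2\pi i(\zeta_1^{-1}-\zeta_1)}=-\frac{d\zeta_1}{2\pi i\,\zeta_1},\qquad
\cE=\oint(|A_+|+|A_-|)(\varepsilon+\varepsilon_1)U_1\Big|\frac{d\zeta_1}{\zeta_1}\Big|,
\]
we obtain
\begin{align*}
\mathbf a&=\oint\big(A_+u_+(z_1)+A_-e^{-\phi}u_-(z_1)\big)d\varpi+O(\cE),\\
e^{\phi(Y)}\mathbf a&=\oint\big(A_+e^{\phi}u_+(z_1)+A_-u_-(z_1)\big)d\varpi+O(\cE).
\end{align*}
Closing the contour outside $\cS$ gives $\oint A_+u_+(z_1)\,d\varpi=u_+(z)$ and $\oint A_-u_-(z_1)\,d\varpi=0$. Hence $Qe^{\phi(Y)}\mathbf a=O(\cE)$ and $\mathbf a=u_+(z)-\tilde{\mathbf v}+O(\cE)$, where
\[
\tilde{\mathbf v}=-\oint A_-e^{-\phi}u_-(z_1)\,d\varpi\in\Ran Q .
\]
It follows that $T(\mathbf v-\tilde{\mathbf v})=O(\cE)$, and so $\mathbf v=\tilde{\mathbf v}+O(\cE)$.

For $z_1\in\partial\cS$ we have $|z-z_1|\gtrsim|y|+|y_1|$. By Harnack's inequality, the ratio of $|\Im\zeta|$ and $|\Im\zeta_1|$, in either order, is $O(|z-z_1|^2/|yy_1|)$. So both numbers are $O(UU_1|z-z_1|)$, and \eqref{local} gives
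\[
\langle u_-(z),u_-(z_1)\rangle=\frac{g_-(z)-g_-(z_1)}{z_1-z}=\frac{\zeta\zeta_1}{1-\zeta\zeta_1}+O\big((\varepsilon+\varepsilon_1)UU_1\big).
\]
In the main term we shrink the contour to a loop around $[-2,2]$ and put $\eta=1/\zeta_1$. The result is
\begin{equation}\label{pair}
\begin{split}
\langle u_-(z),\mathbf v\rangle&=-\frac1{2\pi i}\oint_{|\eta|=1}\frac{\zeta^2e^{\psi(\zeta)-\psi(\eta)}}{(\eta-\zeta)^2}\,d\eta+O(U\cE)\\
&=\zeta^2\psi'(\zeta)+O(U\cE).
\end{split}
\end{equation}

\emph{Step 3. The error.}
Let $dl=2|d\zeta|/(1-|\zeta|^2)$ be the hyperbolic length element and $\Delta$ the hyperbolic distance in the disc. The function $\log|1-\zeta_0\eta|$ of $\eta$ is $1$-Lipschitz for $\Delta$. The contribution of $\Re\xi$ to $\Re\psi$ is bounded. The contribution of $\Im\xi$ is, up to a bounded constant, odd under $\eta\mapsto\bar\eta$. Since $\|\Im\xi\|\le\frac14$, we get
\[
|e^{\psi(\zeta)-\psi(\zeta_1)}|\lesssim e^{\Delta(\zeta,\zeta_1)/4},\qquad
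|e^{\psi(\zeta)+\psi(\zeta_1)}|\lesssim e^{\Delta(\zeta,\bar\zeta_1)/4}.
\]
On the disc of radius $|y|/3$ around $z$ we have $dl\asymp|dz|/|y|$, and this disc does not meet $\cS$. So $\Delta(\zeta,\zeta_1)\gtrsim1$, that is, $|\zeta-\zeta_1|\gtrsim|1-\bar\zeta\zeta_1|$. We use the identity
\[
\frac{\sqrt{(1-|\zeta|^2)(1-|\zeta_1|^2)}}{|1-\bar\zeta\zeta_1|}=\frac1{\cosh(\Delta(\zeta,\zeta_1)/2)}
\]
and, for $A_-$, the symmetry of the contour under conjugation. This gives
\[
\cE\lesssim U\oint e^{-\Delta(\zeta,\zeta_1)/4}(\varepsilon+\varepsilon_1)\,dl_1 .
\]
Next, $|\zeta^2\psi'(\zeta)|\lesssim U^2\le|1-\zeta^2|/|y|$ and $\frac d{dz}\psi(\zeta)=-\zeta^2\psi'(\zeta)/(1-\zeta^2)$. So by \eqref{local} and \eqref{pair}, the part $|y|\le1$ of \eqref{claim} is bounded by a constant times
\begin{equation}\label{double}
\int\varepsilon\,dl+\int\!\!\oint e^{-\Delta(\zeta,\zeta_1)/4}(\varepsilon+\varepsilon_1)\,dl_1\,dl .
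\end{equation}

Both integrations run over parts of at most eight rays, each of which is vertical in $V^*(x)$ or lies on its boundary, or does so for $x'$. On such a ray the part $|y|>1$ has bounded hyperbolic length. On the rest of it,
\[
dl\asymp|dy/y|,\qquad 1-|\zeta|\asymp|y|\,(2-|x|+|y|)^{-1/2}.
\]
Since $\Delta(\zeta,\eta)\ge\left|\log\frac{1-|\zeta|}{1-|\eta|}\right|$, summation over dyadic values of $|y|$ gives, on every ray,
\[
\int\varepsilon\,dl\lesssim1,\qquad\sup_{|\eta|<1}\int e^{-\Delta(\zeta,\eta)/4}dl\lesssim1 .
\]
By Fubini's theorem \eqref{double} is bounded, and \eqref{claim} follows.
\end{proof}

\section{Maximum of an almost Gaussian field}\label{s4}

This section does not depend on the previous ones. We need the following ballot estimate, which is proved in \cite{CHL} by Bramson's method.

\begin{prop}[\cite{CHL}, Proposition 2.1]\label{ballot}
Let $0<\varkappa<\frac12$, and let $b$ be a Brownian bridge from $x>\varkappa$ to $y>\varkappa$ on $[0,T]$. Put $\varphi(t)=\varkappa^{-1}\min(t,T-t)^{1/2-\varkappa}$. Then $\PP(b\ge-\varphi)\lesssim xy/T$. If $xy<T/\varkappa$, then also $\PP(b\ge\varphi)\gtrsim xy/T$. The constants depend only on $\varkappa$.
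\end{prop}

\subsection{Comparison of densities}

Let $k$ be the probability density proportional to
\[
\operatorname{sinc}^{1000}\tfrac{x+1}{1000}+\operatorname{sinc}^{1000}\tfrac{x-1}{1000},\qquad\operatorname{sinc}x=\tfrac{\sin x}x .
\]
It is even, its Fourier transform is supported in $[-1,1]$, and $k(x)\asymp(1+|x|)^{-1000}$. We also have $|k(x+iy)|\lesssim e^{|y|}(1+|x|)^{-1000}$. Cauchy's estimate on a circle of radius $j$ then gives $|k^{(j)}|\le C^jk$ for all $j\ge1$. A \emph{noise of width $\sigma$} is a random variable with density $k(x/\sigma)/\sigma$.

\begin{lemma}\label{l4}
Let $\mathbf P$ and $\mathbf P_0$ be finite positive measures on $\mathbb R^d$ with entire Laplace transforms. Suppose that the ratio $\Theta$ of these transforms is analytic and satisfies $K^{-1}\le|\Theta|\le K$ on $\{\eta\in\mathbb C^d:\|\eta\|_1\le\epsilon_0\}$. Add independent noises of widths $\sigma_1,\dots,\sigma_d$ to the coordinates. If $\sum_a\sigma_a^{-1/2}$ is smaller than a constant depending only on $K$ and $\epsilon_0$, then the resulting densities satisfy $p_0/(2K)\le p\le2Kp_0$ everywhere.
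\end{lemma}

\begin{proof}
Expand $\Theta=\sum_\beta c_\beta\eta^\beta$. Cauchy's estimate on the polydisc with radii $\sigma_a^{-1/2}$ gives $|c_\beta|\le K\prod_a\sigma_a^{\beta_a/2}$. The Fourier transforms of $p$ and $p_0$ are supported in the box $|\eta_a|\le1/\sigma_a$, where the series converges uniformly. Hence $p=\sum_\beta c_\beta(-\partial)^\beta p_0$. The bound on $k^{(j)}$ gives $|\partial^\beta p_0|\le p_0\prod_a(C/\sigma_a)^{\beta_a}$. Therefore
\[
|p-\Theta(0)p_0|\le K\Big(\prod_a\big(1-C\sigma_a^{-1/2}\big)^{-1}-1\Big)p_0\le\frac{p_0}{2K},
\]
while $K^{-1}\le\Theta(0)\le K$.
\end{proof}

\subsection{Barrier estimates}

Let $L\ge1$ be an integer. Let $\cX_j(\theta)$, $1\le j\le L$, $\theta\in[0,1]$, be real random variables such that $\cX_j(\theta)$ depends on $\theta$ only through $\lfloor e^j\theta\rfloor$. Put $\cX_0=0$. For two points $\theta,\theta'$ let $s=\min(L,\lfloor-\log|\theta-\theta'|\rfloor)$. Let $B,B'$ be standard Brownian motions that agree up to time $s$ and have independent increments afterwards. Our hypothesis is that, for all $\theta,\theta'$,
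\begin{equation}\label{G}
K^{-1}\le\left|\frac{\E\exp\sum_j\big(\xi_j\cX_j(\theta)+\xi_j'\cX_j(\theta')\big)}{\E\exp\sum_j\big(\xi_jB_j+\xi'_jB'_j\big)}\right|\le K
\end{equation}
whenever $\xi,\xi'\in\mathbb C^L$ satisfy $\|\xi\|_1+\|\xi'\|_1\le6$ and $\|\Im\xi\|_1+\|\Im\xi'\|_1\le\epsilon_0$. Here $0<\epsilon_0\le1$.

\begin{lemma}\label{l5}
Assume \eqref{G}, and put $\gamma=\sqrt2\left(1-\frac{3\log L}{4L}\right)$. With constants depending only on $K$ and $\epsilon_0$, the following holds.

(a) $\PP(\max_\theta\cX_L(\theta)>\gamma L+u)\lesssim u^2e^{-u}$ for $u\ge1$.

(b) $\PP(\max_\theta\cX_L(\theta)\ge\gamma L-C)\gtrsim1$ for all large $L$.
\end{lemma}

\begin{proof}
We have $1\le\gamma\le\sqrt2$ and
\begin{equation}\label{gam}
e^{t(1-\gamma^2/2)}\asymp L^{3t/(2L)}\quad(0\le t\le2L),\qquad L^{t/L}\lesssim1+t\quad(0\le t\le L).
\end{equation}
Put $\bX_t=\cX_t-\gamma t$, $\alpha=0.47$ and $\tau(t)=1+\min(t,L-t)$. Let $\cT$ be the set of integers $t\in[0,L]$ for which $\min(t,L-t)$ is a tenth power, so that $0,L\in\cT$. The gap of $\cT$ containing $t$ has length $O(\tau(t)^{0.9})$, and $\tau$ changes by a bounded factor on it.

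For $t\in\cT\setminus\{0\}$ let $W_t$ be a noise of width $\sigma\tau(t)^{0.3}$, and put $W_0=0$. Let $W'$ be a copy of the family $W$, and let $W^*$ be a noise of width $\sigma$. All these are independent of each other and of the fields. The variable
\[
\Omega=1+\max_{t\in\cT}\big(|W_t|-\tau(t)^\alpha\big)_+
\]
satisfies $\E\Omega^8\lesssim1$.

Since $\sum_{t\in\cT}\tau(t)^{-0.15}\lesssim1$, we can fix $\sigma$ so large that Lemma \ref{l4} applies to the exponentially tilted laws below. Together with the Cameron--Martin formula it gives
\begin{equation}\label{c1}
\E\big[e^{\gamma\bX_t};\ \bX+W\in\mathcal B\big]\asymp e^{-\gamma^2t/2}\,\PP(B+W\in\mathcal B)
\end{equation}
for any Borel condition $\mathcal B$ on the coordinates in $\cT\cap(0,t]$. The condition may also involve one more coordinate $\bX_j+W^*$, $j\le t$, which is replaced by $B_j+W^*$ on the right. In the same way,
\begin{multline}\label{c2}
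\E\big[e^{\gamma(\bX_L(\theta)+\bX_L(\theta')-\bX_s(\theta))};\ \bX(\theta)+W\in\mathcal B,\ \bX(\theta')+W'\in\mathcal B\big]\\
\asymp e^{-\gamma^2(2L-s)/2}\,\PP(B+W\in\mathcal B,\ B'+W'\in\mathcal B).
\end{multline}

We also need a ballot estimate on $\cT$. For integers $0\le s<t\le L$ with $t-s\ge L/2$, for $u\ge1$, and for $a$ depending only on $W$,
\begin{multline}\label{bal}
\PP\big(B_j+W_j\le u+2\tau(j)^\alpha\ \ \forall j\in\cT\cap(s,t),\ \ |B_t-a|\le2\ \big|\ B_s,W\big)\\
\lesssim(u+\Omega+|a|+|B_s|+s+L-t)^2L^{-3/2}.
\end{multline}
To see this, condition on the values of $B$ at $s$, at $t$ and on $\cT\cap(s,t)$. The bridges between these times have size of order $\tau^{0.45}$. So with probability at least $\frac12$ they all exceed their chords by at most $C+\tau^\alpha$. By the concavity of $\tau^\alpha$, the whole path on $[s,t]$ then stays below $u+\Omega+|a|+|B_s|+C+4\tau^\alpha$. Moreover,
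\[
\tau(j)^\alpha\le1+s+L-t+\min(j-s,t-j)^\alpha .
\]
Now \eqref{bal} follows from Proposition \ref{ballot} with $\varkappa=0.03$, since the density of $B_t-B_s$ is $O(L^{-1/2})$.

\emph{Proof of (a).}
Put $b(t)=u+\tau(t)^\alpha$. Let $p_t$ be the supremum over $\theta$ of the probability that $t$ is the first time in $\cT$ at which $\bX_t(\theta)>b(t)$. As $\theta$ varies, there are only $O(e^t)$ different random vectors $(\cX_j(\theta))_{j\le t}$. So
\[
\PP\big(\max_\theta\bX_L>u+1\big)\lesssim\sum_{t\in\cT\setminus\{0\}}e^tp_t .
\]
For $t\le L/2$, Markov's inequality and \eqref{gam} give $e^tp_t\lesssim\tau(t)^{3/2}e^{-\gamma b(t)}$.

For $t>L/2$, split the event according to the integer $v\ge0$ with $\bX_t-b(t)-v\in(0,1]$. On this part $1\le e^{\gamma(\bX_t-b(t)-v)}$. With probability $\gtrsim1/\tau(t)$ we have $|W_t|\le1$ and $|W_j|\le C+\tau(j)^\alpha$ for all $j$. In that case
\[
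\bX_j+W_j\le u+C+2\tau(j)^\alpha\quad(j<t),\qquad|\bX_t+W_t-b(t)-v|\le2 .
\]
So \eqref{c1}, \eqref{bal} and \eqref{gam} give
\[
e^tp_t\lesssim\tau(t)L^{3/2}\sum_{v\ge0}e^{-\gamma(b(t)+v)}(u+v+\tau(t))^2L^{-3/2}\lesssim u^2\tau(t)^3e^{-\gamma b(t)}.
\]
Summation over $t$ proves (a).

\emph{Proof of (b).}
Let $\cN$ be the following condition on a path $(y_t)$:
\[
y_t\le A_0-\tau(t)^\alpha\quad\text{for all }t\in\cT,\qquad |y_L|\le2 .
\]
By Proposition \ref{ballot}, with probability $\gtrsim L^{-3/2}$ we have $B\le5-2\tau^\alpha$ on $[0,L]$ and $|B_L|\le1$. Restricting the noise as above, we can therefore fix $A_0$ so that $\PP(B+W\in\cN)\gtrsim L^{-3/2}$.

Choose $c_0>0$ such that the linear interpolation of $\tau^\alpha|_\cT$ is at least $2c_0\tau^\alpha$. For a large constant $A$, let $E(\theta)$ be the event that
\[
\bX_j(\theta)\le A-c_0\tau(j)^\alpha\quad\text{for all }0\le j\le L,\qquad\bX_L(\theta)\ge-A .
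\]
Put
\[
Z=\int_0^1e^{\gamma\bX_L(\theta)}\,\mathbf 1_{E(\theta)}\,\PP\big(\bX(\theta)+W\in\cN\mid\cX\big)\,d\theta .
\]
It suffices to show that $\PP(Z>0)\gtrsim1$.

Without the indicator, the mean of $Z$ is $\gtrsim e^{-\gamma^2L/2}L^{-3/2}\asymp e^{-L}$ by \eqref{c1}. We estimate the loss from a violation of the barrier at time $j$. Since $W^*$ is symmetric, \eqref{c1} bounds this loss by a constant times
\begin{equation}\label{loss}
e^{-\gamma^2L/2}\,\PP\big(B+W\in\cN,\ B_j+W^*>A-c_0\tau(j)^\alpha\big).
\end{equation}
Let $t_-\le j\le t_+$ be the neighbouring points of $\cT$, and let $\beta_j$ be the deviation of $B_j$ from the chord over $[t_-,t_+]$. On the event in \eqref{loss},
\[
R_j:=|W_{t_-}|+|W_{t_+}|+|W^*|+|\beta_j|\ge A-A_0+c_0\tau(j)^\alpha .
\]
The $998$-th moment of $R_j/\tau(j)^{0.45}$ is bounded. So this inequality has probability $O((A+\tau(j)^\alpha)^{-40})$. The variables $R_j$ and $W$ are jointly independent of $B|_\cT$. By \eqref{bal} and the Cauchy--Schwarz inequality, \eqref{loss} is $O(e^{-L}(A+\tau(j)^\alpha)^{-20})$. The event $\bX_L<-A$ is treated in the same way, with $|W_L|+|W^*|>A-2$. The total loss is $O(e^{-L}/A)$. We fix $A$ so large that $\E Z\gtrsim e^{-L}$.

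Pairs $(\theta,\theta')$ with a given value of $s$ have measure $O(e^{-s})$. On $E(\theta)$ we have $1\lesssim e^{-c_0\tau(s)^\alpha-\gamma\bX_s(\theta)}$. So \eqref{c2} and \eqref{gam} give
\[
\E Z^2\lesssim e^{-2L}\sum_{s=0}^Le^{-c_0\tau(s)^\alpha}L^{3-3s/(2L)}\,\PP(B+W\in\cN,\ B'+W'\in\cN).
\]
For $s\le L/2$, condition on $B_s$ and apply \eqref{bal} to both branches. The probability is then $O(\tau(s)^4L^{-3})$. For $s>L/2$ we keep only the first condition, which has probability $O(L^{-3/2})$, and use $L^{3-3s/(2L)}\lesssim L^{3/2}\tau(s)^{3/2}$. Hence $\E Z^2\lesssim e^{-2L}$, and $\PP(Z>0)\ge(\E Z)^2/\E Z^2\gtrsim1$.
\end{proof}

\section{Proof of the main theorems}\label{s5}

Put $\cX(z)=\sqrt2\,\pi S(z)$. By Lemmas \ref{l2} and \ref{l3},
\begin{equation}\label{lap}
\E\exp\int\cX\,d\xi=\exp\Big(\frac12\iint\Gamma\,d\xi\,d\xi+O(1)\Big)
\end{equation}
if $\xi$ is supported in $(V(x)\cup V(x'))\cap\{y\le1\}$ for some regular $x,x'$, $\|\xi\|\lesssim1$ and $\|\Im\xi\|\le\frac16$.

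Let $I=[x_I,x_I+|I|]\subset(-2,2)$ be an interval with $|I|\le d:=\dist(I,\{-2,2\})$. Put $L=L_I=\lfloor\log(|I|/\max_I\ell)\rfloor$, and call $I$ \emph{good} if $L\ge1$. All points of a good interval are regular. The points
\[
z_0=x_I+i|I|,\qquad z_j(\theta)=x_I+|I|e^{-j}(\lfloor e^j\theta\rfloor+i),\quad1\le j\le L,
\]
lie in $V(x_I+|I|\theta)$.

Let $z,z_1$ lie in the cones $V$ over points of $I$, at heights at most $|I|$. By \eqref{jouk} and the $\frac12$-H\"older continuity of $\zeta$ in the upper half-plane, $|1-\zeta\zeta_1|\asymp|\zeta-\bar\zeta_1|\asymp\sqrt d$. Also $|z-\bar z_1|\asymp|\zeta-\bar\zeta_1||1-\zeta\bar\zeta_1|$. Hence $\Gamma(z,z_1)=\log(d/|z-\bar z_1|)+O(1)$. In particular,
\begin{equation}\label{cov}
\Gamma(z_j(\theta),z_{j'}(\theta'))=\log\frac d{|I|}+\min(j,j',s)+O(1),
\end{equation}
where $\min(j,j',s)$ is the covariance of $B_j$ and $B'_{j'}$. Bounded errors in the covariance affect only the constant $K$ in \eqref{G}, because the coefficients there are bounded in $\ell^1$.

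\subsection{The upper bound}

Consider the intervals $\pm[2-2^{1-k},2-2^{-k}]$, $k\ge0$. For each of them $d=|I|=2^{-k}$, and $\ell$ changes by a bounded factor on it. Let $I$ be a good one, and let $x=x_I+|I|\theta$ and $z_L(\theta)=x_*+iy$. Then $y\asymp\ell(x)$ and $y\le2-|x|$. Put
\begin{align*}
\pi p_0(s)&=2\arg(x_*+iy-s)-\arg(x_*+2iy-s),\\
\pi p_1(s)&=\arg(x_*-y+2iy-s)-\arg(x_*+y+2iy-s).
\end{align*}
All four points lie in $V(x)$. Expanding the arctangents, we find
\[
p_1(s)\asymp\big(1+|s-x|/y\big)^{-2},\qquad|\mathbf 1_{s>x}-p_0(s)|\le C_1p_1(s).
\]
We also have $\int p_1\,d\nu\lesssim1$. This follows from \eqref{ell} and the bound
\[
\frac{\ell(x)}{\ell(s)}\le\Big(\frac{2+x}{2+s}\Big)^{1/2}\Big(1+\frac{|s-x|}y\Big)^{1/2},
\]
if we integrate separately over $2+s\ge(2+x)/2$ and over $2+s<(2+x)/2$. Consequently
\begin{equation}\label{sharp}
\pm h(x)\le\pm\int(p_0\pm C_1p_1)\,d\Big(\sum_i\delta_{s_i}-\nu\Big)+O(1).
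\end{equation}
The integral is a combination of four values of $S$, with bounded coefficients that sum to one. In particular, $\E h(x)=O(1)$.

Fix a sign. Let $\cX_j(\theta)=\pm\cX(z_j(\theta))$ for $j<L$, and let $\cX_L(\theta)$ be $\sqrt2\,\pi$ times the first term on the right of \eqref{sharp}. The four points lie at bounded hyperbolic distance from $z_L(\theta)$, so the covariances are still given by \eqref{cov}. By \eqref{lap}, hypothesis \eqref{G} holds with absolute constants. Lemma \ref{l5}(a) gives
\[
\PP\big(\pi\sup_I|h|>L_I-\tfrac34\log L_I+u\big)\lesssim e^{-u},\qquad u\ge0 .
\]
By \eqref{ell}, $L_I\le\log m-\frac k2\log2+O(1)$. The function $L-\frac34\log L$ has derivative at least $\frac14$ for $L\ge1$. Hence $L_I-\frac34\log L_I\le\am_m-\frac k8\log2+O(1)$, and the probabilities can be summed over all good intervals.

Move from $0$ towards each of the points $\pm2$ until the first interval that is not good. Let $[x_-,x_+]$ be the union of the intervals passed. By \eqref{ell}, $\nu(I)\lesssim|I|/\max_I\ell$, and up to a constant factor this ratio decays geometrically in $k$. So the complement of $[x_-,x_+]$ has $\nu$-measure $O(1)$. The counting function is monotone, and $h(\pm\infty)=O(1)$. Therefore $\sup|h|\le\sup_{[x_-,x_+]}|h|+O(1)$, and we obtain
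\begin{equation}\label{upper}
\PP\big(\pi\sup|h|>\am_m+u\big)\lesssim e^{-u}.
\end{equation}

\subsection{The lower bound}

We use negative association of determinantal processes \cite[Section 6]{Lyons}. It states that, for a projection kernel on a finite set, two increasing events that depend on disjoint subsets are negatively correlated. The same then holds for two decreasing events. We give the proof for $h$; for $-h$ one exchanges increasing and decreasing events.

Let $1\le J\le\sqrt m$ be an integer. Cut $[-1,1]$ into $J$ equal blocks and each block into four equal parts. In a given block, let $I$ be the second part and $\tilde I$ the union of the first three parts. Let $\hat h$ be the average of $h$ over the fourth part. By \eqref{ell}, $L_I=\log(m/J)+O(1)$.

We first claim that
\begin{equation}\label{avg}
\log\E e^{\pm\hat h}\lesssim J .
\end{equation}
We know that $\E\hat h=O(1)$. Also $\hat h=\sum\varphi(s_i)-\int\varphi\,d\nu$, where $\varphi$ rises linearly from $0$ to $1$ on the fourth part and is constant on both sides of it. If $\tilde\varphi=\varphi$, or $\tilde\varphi=e^{\vartheta\varphi}$ with $|\vartheta|\le1$, then $|\tilde\varphi(s)-\tilde\varphi(s')|\lesssim|s-s'|/|z_0-s|$. The kernel of $Q$ satisfies
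\[
(s-s')Q(s,s')=e_+(s)e_-(s')-e_-(s)e_+(s').
\]
So by \eqref{local} the Hilbert--Schmidt norm obeys
\[
\|Q^\perp\tilde\varphi(Y)Q\|_{HS}^2\le\|[\tilde\varphi(Y),Q]\|_{HS}^2\lesssim\sum_\pm\|(z_0-Y)^{-1}e_\pm\|^2\lesssim J .
\]
Formula \eqref{deriv}, applied to $\pm\varphi$, now gives \eqref{avg}.

By \eqref{lap} and \eqref{cov}, the variables $\cX_j(\theta)=\cX(z_j(\theta))-\cX(z_0)$ satisfy \eqref{G} with absolute constants. By Lemma \ref{l5}(b), with probability bounded below by an absolute constant,
\[
\pi\max_\theta S(z_L(\theta))\ge\pi S(z_0)+\am_m-CJ .
\]
The harmonic measure of $\mathbb R\setminus\tilde I$ seen from $z_L(\theta)$ is $O(J/m)$, and $|h|\le m$. Hence $S(z_L(\theta))\le\sup_{\tilde I}h+CJ$. By \eqref{lap} and \eqref{avg}, both $|S(z_0)|$ and $|\hat h|$ are at most $CJ$ outside an event whose probability is as small as we wish, if $C$ is large. So there are absolute constants $c_1>0$ and $C_2$ such that the event
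\[
\mathcal A=\big\{\pi(\sup\nolimits_{\tilde I}h-\hat h)\ge\am_m-C_2J\big\}
\]
has probability at least $c_1$.

For $x<x'$ the difference $h(x)-h(x')$ is the number of points in $(x,x']$ minus a deterministic quantity. Thus $\mathcal A$ is increasing and depends only on the points in its block. By negative association, the probability that it fails in all $J$ blocks is at most $(1-c_1)^J$. By \eqref{avg}, the probability that $\hat h<-CJ$ in some block is at most $Je^{-2J}$ for large $C$. Therefore
\begin{equation}\label{lower}
\PP\big(\pi\sup\nolimits_{[-1,1]} h<\am_m-C_3J\big)\le(1-c_1)^J+Je^{-2J},\qquad1\le J\le\sqrt m .
\end{equation}
Deviations larger than $\am_m$ are impossible, since $\sup_{x\ge-2}(\pm h)\ge0$. Hence \eqref{upper}, \eqref{lower} for both signs, and \eqref{ftoh} prove Theorem \ref{main}. \qed

\subsection{Absence of a limit law at the phase transition}

Let $N=2n$. Then $c=4$ and $f(x)=\max(1,x-1)$. The functions $f_n$ and $f$ are linear between the points of $\frac1n\mathbb Z$, and at these points they take values in $\frac1n\mathbb Z$. So $n\|f_n-f\|_\infty$ is an integer. For $R_n=\frac{\pi n}2\|f_n-f\|_\infty-\am_{2n}$ this gives $\E e^{4iR_n}=e^{-4i\am_{2n}}$. The sequence $\am_{2n}$ tends to infinity and its increments tend to zero. Hence these values of the characteristic functions have no limit, which proves Theorem \ref{nolimit}. \qed

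\section*{Conclusion}

We have found the uniform distance between the random diagram and its limit shape up to a bounded number of boxes, for every rank and every tensor power. The result applies directly to two other ensembles.

For $N=2k+1$ the measure \eqref{measure} is the measure of the $(Sp_{2n},Sp_{2k})$ skew Howe duality, as written in \cite{NS}. So the same asymptotics holds for the counting function of random symplectic diagrams.

The constants do not depend on $N$, so we may also let $N\to\infty$ with $n$ fixed. The points $x_i=2t_i/r$ then converge in law to the ensemble on $(0,\infty)^n$ with density proportional to $\prod_{i<j}(x_i^2-x_j^2)^2\prod_ix_i^2e^{-nx_i^2}$. In the variables $x_i^2$ this is the Laguerre unitary ensemble with parameter $\frac12$. Passing to the limit in \eqref{upper} and \eqref{lower}, we obtain
\[
\sup_{x\ge0}\Big|\#\{i:x_i>x\}-\frac n\pi\int_x^\infty\sqrt{(4-t^2)_+}\,dt\Big|=\frac1\pi\Big(\log n-\frac34\log\log n\Big)+O(1),
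\]
with exponential tails for the error. For this ensemble it adds the second term and tightness to leading order estimates of the kind proved in \cite{CFLW,LY}.

We do not prove a limit law for $c\ne4$. For such $c$ the slope of the limit shape is not constant, so the lattice effect behind Theorem \ref{nolimit} may average out. By analogy with \cite{PZ}, one then expects a randomly shifted Gumbel law. A proof would require the asymptotics of the bounded factor in Lemma \ref{l3}, which we only estimate.

\end{document}
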